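\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ccd}{\mathrm{cd}}
\newcommand{\PD}{\textup{PD}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Soc}{Soc}

\title{A short proof of the subnormal subgroup theorem for pro-$p$ $\PD^3$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Castellano and Zalesskii described the finitely presented subnormal subgroups of infinite index in a pro-$p$ Poincar\'e duality group of dimension $3$. We derive their theorem from two short lemmas, using only textbook facts about pro-$p$ groups and their cohomology.
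\end{abstract}

\maketitle

A pro-$p$ group is a $\PD^n$-group when its mod $p$ cohomology ring satisfies the same duality as that of a closed orientable $n$-manifold. In dimension $1$ this singles out $\Z_p$, and in dimension $2$ the infinite Demushkin groups. Extensions of one of these by the other are $\PD^3$-groups, and they play the roles of Seifert manifolds and of surface bundles over the circle.

Bieri and Hillman \cite{BH} showed that a suitable subnormal subgroup imposes a structure of this kind on a discrete $\PD^3$-group. The pro-$p$ version is due to Castellano and Zalesskii \cite[Theorem~4.2]{CZ}, and our purpose is to give a simpler proof of it (see Theorem~\ref{thm:main}).

\begin{thm}
Suppose that $H\neq 1$ is a finitely presented subnormal subgroup of a pro-$p$ $\PD^3$-group $G$, and that $[G:H]=\infty$. Then at least one of these statements is true:
\begin{enumerate}
\item $H$ is a Demushkin group, and $H\trianglelefteq U$ with $U/H\cong\Z_p$ for some open subgroup $U$ of $G$;
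\item $H\cong\Z_p$ and $G$ is polycyclic;
\item $H\cong\Z_p$, $H\trianglelefteq G$, and $G/H$ has an open Demushkin subgroup.
\end{enumerate}
\end{thm}

The proof in \cite{CZ} treats separately the subgroups $H$ of dimension $2$, the nonabelian free ones and the cyclic ones, and the last two cases branch further. It relies on the dimension formula of Weigel and Zalesskii \cite{WZ}, on the classification of finitely generated normal subgroups of pro-$p$ $\PD^3$-groups \cite[Corollary~1.5]{GJPZ}, on results about normal subgroups of virtually free groups and of Demushkin groups (see \cite{HS}), and on Serre's theorem on torsion-free groups of finite virtual cohomological dimension.

None of these results is assumed here. We replace a subnormal series from $H$ to $G$ by the normal closures of $H$ in its terms. This produces, in the same way for every $H$, a finitely generated subnormal subgroup $L$ in which $H$ has infinite index and open normalizer (Lemma~\ref{lem:chain}). An open subgroup $U$ of $L$ then has, additively, the cohomology of $H\times U/H$ (Lemma~\ref{lem:product}). The dimensions of the two factors can only be $(2,1)$, $(1,1)$ or $(1,2)$. These give (1), (2) and (3) respectively, without subcases.

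Several ideas come from earlier work. From \cite{CZ}, which is modelled on \cite{BH}, we keep the product of a subgroup with one conjugate, the passage to an open normalizer, and the reuse of the two-dimensional case. The assertions of Lemma~\ref{lem:product} about dimension and duality are known in greater generality \cite{WZ,SW}. We prove the lemma directly by the Leray--Hirsch argument, followed by a socle count familiar from the theory of Gorenstein rings. Shrinking a group in order to kill differentials is also a known device; see for instance the proof of \cite[Theorem~3]{HS}.

\subsection*{Notations}
All groups are pro-$p$, all subgroups are closed, and generators and presentations are meant topologically. We write $U\leq_o X$ when $U$ is open in $X$. The ring $\HH^*(X,\F_p)$ is denoted by $\HH^*(X)$, and its ideal spanned by the classes of positive degree by $\HH^+(X)$.

\section{Preliminaries}

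\subsection{Cohomology of pro-$p$ groups}
The following standard facts will be used without comment; see \cite[Chapter~I, \S\S2--4]{Serre} and \cite[Chapters~I--III]{NSW}. Let $Y\leq X$.
\begin{enumerate}[label=(\alph*)]
\item $\ccd(X)=\sup\{n\mid \HH^n(X)\neq0\}$, and this is $0$ only for $X=1$.
\item $\ccd(Y)\leq\ccd(X)$. If $\ccd(X)<\infty$, then $X$ is torsion-free and equality holds for open $Y$.
\item $X$ is finitely generated if and only if $\HH^1(X)$ is finite, and finitely presented if and only if $\HH^1(X)$ and $\HH^2(X)$ are finite. For open $Y$, each of these properties holds for $X$ if and only if it holds for $Y$.
\item $\HH^*(Y)=\varinjlim\HH^*(U)$, the limit being taken along the restriction maps over all $U$ with $Y\leq U\leq_o X$.
\end{enumerate}

\subsection{Poincar\'e duality}
We use the definition of \cite[I.4.5]{Serre}: $X$ is a \emph{$\PD^n$-group} if $\HH^*(X)$ is finite, its top nonzero term is $\HH^n(X)\cong\F_p$, and the cup products $\HH^i(X)\times\HH^{n-i}(X)\to\HH^n(X)$ are nondegenerate. This agrees with the definition by the dualizing module adopted in \cite{CZ}; see \cite[III.7]{NSW}. The only $\PD^1$-group is $\Z_p$, and \emph{Demushkin group} means $\PD^2$-group.

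The \emph{socle} of $\HH^*(X)$ is the graded subspace
$$\Soc(X)=\{x\in\HH^*(X)\mid x\cdot\HH^+(X)=0\}.$$
Suppose that $\HH^*(X)$ is finite. Then $\Soc(X)$ contains the top nonzero term. Moreover, every nonzero homogeneous class has a nonzero multiple in $\Soc(X)$: take a nonzero homogeneous multiple of largest degree. Therefore
\begin{equation}\label{eq:socle}
X\text{ is a $\PD$-group}\iff \HH^*(X)\text{ is finite and }\dim\Soc(X)=1.
\end{equation}

\begin{proposition}[{\cite[I.4.5]{Serre}}]\label{prop:sub}
In a $\PD^n$-group, every open subgroup is a $\PD^n$-group, and every subgroup of cohomological dimension $n$ is open.
\end{proposition}

The second assertion is an exercise in \cite{Serre}, so we recall how it follows from the first. For open subgroups $V\lneq U$, the top-degree corestriction $\HH^n(V)\to\HH^n(U)$ is onto, hence bijective. As $\cores\circ\res=[U:V]=0$, restriction from $U$ to $V$ vanishes in degree $n$. By (d), $\HH^n(Y)=0$ for every subgroup $Y$ of infinite index.

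\subsection{Polycyclic groups}
As usual, a group is \emph{polycyclic} if it has a finite series, each term normal in the next, with procyclic factors. An open subgroup of a pro-$p$ group is joined to the whole group by such a series, with factors of order $p$. So a pro-$p$ group with an open polycyclic subgroup is itself polycyclic.

\section{Normal subgroups with finite cohomology}

\begin{lemma}\label{lem:product}
Let $N\trianglelefteq X$, where $\ccd(X)<\infty$ and $\HH^*(N)$ is finite. There is a subgroup $U$ with $N\leq U\leq_o X$ such that, for $Q=U/N$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\HH^*(U)\cong\HH^*(Q)\otimes\HH^*(N)$ as graded vector spaces, and hence $\ccd(X)=\ccd(Q)+\ccd(N)$;
\item if $X$ is a $\PD$-group, then so are $N$ and $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\HH^*(N)$ is finite, (d) provides $U$ such that $\res\colon\HH^*(U)\to\HH^*(N)$ is onto. Let $s$ be a degree-preserving linear section of this map.

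(i) Restricted classes are $Q$-invariant, so $Q$ acts trivially on $\HH^*(N)$. The Hochschild--Serre spectral sequence of $N\trianglelefteq U$ therefore has $E_2=\HH^*(Q)\otimes\HH^*(N)$. Its differentials vanish on $\HH^*(Q)$ for degree reasons, and on $\HH^*(N)$ because $\res$ is onto. Being derivations, they vanish identically. Thus $E_2=E_\infty$, and
$$\Phi\colon\HH^*(Q)\otimes\HH^*(N)\longrightarrow\HH^*(U),\qquad b\otimes a\longmapsto b\cdot s(a),$$
is bijective; here $\HH^*(Q)$ acts through inflation. Comparing top degrees gives the formula for $\ccd(X)=\ccd(U)$.

(ii) The map $\res\circ\,\Phi$ kills $\HH^+(Q)\otimes\HH^*(N)$ and sends $1\otimes a$ to $a$. Hence $\ker(\res)=\HH^+(Q)\cdot\HH^*(U)$, and this kernel is annihilated by every $b\in\Soc(Q)$. If $a\in\Soc(N)$ and $y\in\HH^+(U)$, then $s(a)y$ lies in the kernel, so $b\cdot s(a)y=0$. Thus $\Phi$ restricts to an embedding
$$\Soc(Q)\otimes\Soc(N)\hookrightarrow\Soc(U).$$
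By Proposition~\ref{prop:sub}, $U$ is a $\PD$-group. So $\dim\Soc(U)=1$, and $\HH^*(Q)$ is finite by (i). Both socles on the left are then nonzero, hence one-dimensional, and \eqref{eq:socle} applies.
\end{proof}

\section{Subnormal subgroups in dimension three}

In this section $G$ is a pro-$p$ $\PD^3$-group. By Proposition~\ref{prop:sub}, a subgroup of infinite index in $G$ has dimension at most $2$. If it is finitely presented, its cohomology ring is therefore finite, as Lemma~\ref{lem:product} requires.

\begin{lemma}\label{lem:chain}
Let $H$ be a finitely presented subnormal subgroup of infinite index in $G$. There are subgroups $H\leq_o K\trianglelefteq L$ such that $L/K$ is infinite, $L$ is subnormal in $G$, and either $L=G$ or $L=KK^g$ for some $g\in G$. In particular, $L$ is finitely generated.
\end{lemma}

\begin{proof}
Take a series $H=J_0\trianglelefteq\dots\trianglelefteq J_n=G$, and let $K_i$ be the normal closure of $H$ in $J_i$, so that $H=K_0\leq\dots\leq K_n\trianglelefteq G$. If $H$ is open in $K_n$, put $K=K_n$ and $L=G$.

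Otherwise choose $i$ such that $H$ is open in $K=K_i$ but not in $K_{i+1}$. Then $K$ is finitely presented and of infinite index in $G$. By Lemma~\ref{lem:product}(i), $J_i/K$ has an open subgroup of finite cohomological dimension. That subgroup is torsion-free, so its index bounds the orders of the finite subgroups of $J_i/K$. A product of two finite normal subgroups is finite and normal, so $J_i/K$ has a finite normal subgroup $M/K$ containing all the others.

The conjugates $K^g$ with $g\in J_{i+1}$ are normal subgroups of $J_i$, and they generate $K_{i+1}$. Since $[K_{i+1}:K]$ is infinite, some such $K^g$ is not contained in $M$. Then $L=KK^g$ is normal in $J_i$, and $L/K$ is infinite by the choice of $M$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $H\neq1$ be a finitely presented subnormal subgroup of infinite index in $G$. Then at least one of these statements is true:
\begin{enumerate}
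\item $H$ is a Demushkin group, and $H\trianglelefteq U$ with $U/H\cong\Z_p$ for some $U\leq_o G$;
\item $H\cong\Z_p$ and $G$ is polycyclic;
\item $H\cong\Z_p$, $H\trianglelefteq G$, and $G/H$ has an open Demushkin subgroup.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $K$ and $L$ as in Lemma~\ref{lem:chain}. The finitely generated group $K$ has only finitely many open subgroups of index $[K:H]$, and $L$ permutes them, so $N_L(H)$ is open in $L$. Apply Lemma~\ref{lem:product} to $H\trianglelefteq N_L(H)$. We obtain $U\leq_o L$ and an infinite, finitely generated group $Q=U/H$ with
$$\ccd(H)+\ccd(Q)=\ccd(L)\leq3.$$
Furthermore, by Proposition~\ref{prop:sub} and Lemma~\ref{lem:product}(ii),
\begin{equation}\label{eq:pd}
\text{if $L$ is a $\PD$-group, then so are $H$ and $Q$.}
\end{equation}
As $H$ and $Q$ are nontrivial, there are three cases.

\begin{description}[style=unboxed,leftmargin=0cm,itemsep=\medskipamount]
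\item[Case 1] $\ccd(H)=2$. Then $\ccd(Q)=1$ and $\ccd(L)=3$, so $L$ is open in $G$ and is a $\PD^3$-group. By \eqref{eq:pd}, $H$ is Demushkin and $U/H\cong\Z_p$. This is statement (1).

\item[Case 2] $\ccd(H)=\ccd(Q)=1$. Now $\HH^*(Q)$ is finite, hence so is $\HH^*(U)\cong\HH^*(Q)\otimes\HH^*(H)$. Thus $U$ and $L$ are finitely presented. Also $\ccd(L)=2$, so the subnormal subgroup $L$ has infinite index in $G$. Case~1, applied with $L$ in place of $H$, shows that $L$ is Demushkin and that $L\trianglelefteq V\leq_o G$ with $V/L\cong\Z_p$. By \eqref{eq:pd}, $H\cong Q\cong\Z_p$. It follows in turn that $U$, $L$, $V$ and $G$ are polycyclic. This is statement (2).

\item[Case 3] $\ccd(H)=1$ and $\ccd(Q)=2$. Again $L$ is open in $G$ and is a $\PD^3$-group. By \eqref{eq:pd}, $H\cong\Z_p$ and $Q$ is Demushkin. Since $\ccd(K)=1$, Lemma~\ref{lem:product}(ii) applied to $K\trianglelefteq L$ gives $K\cong\Z_p$ as well. If $L=KK^g$, then $L/K$ is an infinite quotient of $K^g$, so $L$ is an extension of $\Z_p$ by $\Z_p$, contrary to $\ccd(L)=3$. Hence $L=G$. Every subgroup of $K\cong\Z_p$ is characteristic, so $H\trianglelefteq G$, and $Q$ is open in $G/H$. This is statement (3).\qedhere
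\end{description}
\end{proof}

\begin{remark}
In statement (2) one cannot ask for a cyclic series whose terms are all normal in $G$, as a literal reading of the definition in \cite[\S2]{CZ} would. Let $G=\Z_p^2\rtimes\Z_p$, with a generator acting by $\left(\begin{smallmatrix}1&1\\p&1\end{smallmatrix}\right)$. The eigenvalues are $1\pm\sqrt p$, so the action is faithful and preserves no line. Hence $G$ has no nontrivial cyclic normal subgroup, although every cyclic subgroup of $\Z_p^2$ is subnormal in $G$.
\end{remark}

\end{document}
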